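\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\sml}{\mathrm{sml}}
\newcommand{\unf}{\mathrm{unf}}

\title{A short proof of a double exponential bound for $\{x+y,xy\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show by a short elementary argument that, whenever $r \ge 2$ and
$N \ge \exp\exp(10^6 r^4 \log r)$, every $r$-colouring of $[N]$ gives $x+y$ and $xy$ the same
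colour for some $x>y>2$. This contains the theorem of Green and Sawhney, in which $r$ is large
and $N \ge \exp\exp(r^{50})$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We give a short, self-contained proof of the bound of Green and Sawhney \cite{GS25} for the
pattern $\{x+y,xy\}$, in the following stronger form. Here $[N] := \{1,\dots,N\}$.

\begin{theorem}\label{thm:main}
Suppose that $r \ge 2$ and $N \ge \exp\exp(10^6 r^4 \log r)$ are integers. For every colouring
$\chi : [N] \to [r]$ there are integers $x>y>2$ with $x+y,\, xy \in [N]$ and
$\chi(x+y) = \chi(xy)$.
\end{theorem}

\begin{remarks}
In \cite[Theorem~1.1]{GS25} the same conclusion is reached for $r \ge r_0$ and
$N \ge \exp\exp(r^{50})$, with $r_0$ effective but unspecified. Since
$10^6 r^4 \log r \le r^{25}$ for $r \ge 2$, that theorem follows with $r_0 = 2$. It is suggested
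there that an exponent below $10$ would need new ideas. The proof below quotes nothing beyond
Pythagoras's theorem and the inequalities of Cauchy--Schwarz and Markov.
\end{remarks}

As for lower bounds, a colouring by intervals described in \cite[Section~1]{GS25} shows that the
conclusion fails when $N = \frac12(3^r+7)$.

\subsection{Previous results}
Moreira \cite{Mor17} was the first to find a monochromatic $\{x+y,xy\}$, and indeed
$\{x,x+y,xy\}$, in every finite colouring of $\N$. This followed work with Bergelson \cite{BM17}
in infinite fields. Alweiss \cite{Alw24} gave a second proof. Both proofs iterate Ramsey-type
theorems, and the resulting bounds are far larger than double exponential.

Richter \cite{Ric25} introduced an analytic approach to $\{x+y,xy\}$, based on logarithmic
averages and dilation by primes. Green and Sawhney \cite{GS25} built their quantitative argument
on it. Its core is an inverse theorem \cite[Proposition~5.1]{GS25}, which rests on exponential
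sum estimates for primes and almost primes, a Fourier decomposition of a Selberg majorant, and
concatenation arguments.

More recently, Richter and Tsinas \cite{RT26} proved a density theorem for $\{x,x+y,xy\}$, Zhang
and Zhuge \cite{ZZ26} found infinite sets $A,B$ with $(A+B) \cup AB$ monochromatic, and a proof of
Hindman's conjecture on finite sums and products has been announced \cite{Ope26}. These
statements are qualitative, and we know of no earlier proof of a double exponential bound apart
from the one in \cite{GS25}.

\subsection{Proof outline}
Suppose that $\chi$ has no monochromatic pair. We choose integers $a_1, a_2, \dots$ one at a time,
with $a_s^2 \mid a_{s+1}$. For $i \le s$, the numbers $x = a_i n$ and $y = a_{s+1}/a_i$ satisfy
\begin{equation}\label{eq:identity}
 x + y = a_i\Big(n + \frac{a_{s+1}}{a_i^2}\Big), \qquad xy = a_{s+1} n .
\end{equation}
Thus the single product $a_{s+1}n$ is paired with $s$ different sums, and its colour is missing
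from all of them.

Lemma~\ref{lem:shift} chooses $a_{s+1}$ so that, for typical $n$, the number of these sums having
a given colour is within $O(\sqrt{s})$ of a local average of the number of $a_1 n, \dots, a_s n$
having that colour. Markov's inequality then shows that the colour of $a_{s+1}n$ typically occurs
only $O(r\sqrt{s})$ times among $a_1 n, \dots, a_s n$. But in any $r$-coloured sequence of length
$s$, a typical term shares its colour with $\gg s/r$ earlier terms once $s/r$ is large. This is a
contradiction when $s$ is a large multiple of $r^4$.

Several ingredients come from earlier work. The scheme of choosing each new dilation to suit the
shifts arising from all the previous ones is Moreira's \cite[Sections~4 and~5]{Mor17}, and
Lemma~\ref{lem:shift} stands where he uses van der Waerden's theorem. The parametrisation
\eqref{eq:identity}, with an additional product of primes in $y$, appears in \cite{GS25},
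following \cite{Ric25}. So does the splitting of a colour class into a locally periodic part and
a remainder. Pigeonholing over projections whose modulus grows while their length shrinks follows
\cite[Sections~6 and~7]{GS25}, and is an instance of the energy increment method \cite{Tao07}. Our
use of Markov's inequality corresponds to \cite[Lemma~6.5]{GS25}. The observation that comparing
two factorisations of one product leaves a purely additive correlation goes back to \cite{BM17}.

The new point is where those factorisations come from. In \cite{Ric25,GS25} they are produced by
moving primes between $x$ and $y$, which is the reason for the logarithmic averages and the
analytic number theory. Here the sequence $(a_i)$ supplies them itself, and the second moment is
taken over the index $i$.

\subsection{Notation}
Throughout, $X$ is a positive integer and $I := \{X+1,\dots,2X\}$. We write $|v|$ for the
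Euclidean length of $v \in \R^r$, and $e_1,\dots,e_r$ for the standard basis. For finitely
supported $f,g : \Z \to \R^r$ and $h \in \Z$, put
\[
 \langle f,g\rangle := \frac1X \sum_{n \in \Z} f(n)\cdot g(n), \qquad
 \|f\|^2 := \langle f,f \rangle, \qquad T^h f(n) := f(n+h).
\]
The shifts $T^h$ preserve this inner product. If $\cP$ is a partition of $I$ into \emph{cells},
then $\Pi_{\cP} f(n)$ denotes the mean of $f$ on the cell containing $n$ when $n \in I$, and is $0$
otherwise. Thus $\Pi_{\cP}$ is the orthogonal projection onto the functions that are supported on
$I$ and constant on cells. The symbol $\E$ denotes a uniform average over a finite set, and
logarithms are natural.

\section{A lemma on simultaneous shifts}

The following lemma says that, for a suitable $d$, shifting $s$ functions by different multiples
of $d$ has nearly the same effect on their sum as averaging it. The trivial bound for the left
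side of \eqref{eq:shift} is $2s$.

\begin{lemma}\label{lem:shift}
Let $s \ge 1$ and $L \ge 4$ be integers with $L^{12s^3} \le X$, and let
$\lambda_1,\dots,\lambda_s$ be distinct elements of $[L]$. Let $f_1,\dots,f_s : \Z \to \R^r$ be
supported on $I$, with $|f_i(n)| \le 1$ for all $n$. Then there are a positive integer
$d \le L^{12 s^3}$ and a partition $\cP$ of $I$ such that
\begin{equation}\label{eq:shift}
 \Big\| \sum_{i=1}^s T^{\lambda_i d} f_i - \Pi_{\cP} \sum_{i=1}^s f_i \Big\| \le 4\sqrt{s}.
\end{equation}
\end{lemma}

\begin{proof}
Set $W := 12 s L \prod_{i<j} |\lambda_i - \lambda_j|$. Since $12 s \le L^{2s}$, we have
$W \le L^{2s+1+s(s-1)/2} \le L^{3s^2}$, and so $W^{4s} \le L^{12s^3} \le X$.

For $0 \le k \le s$, cut $I$ from left to right into intervals of length $B_k := W^{4s-3k}$,
allowing the last one to be shorter. Call these the \emph{$k$-blocks}. Let $\cP_k$ be the
partition obtained by splitting each $k$-block into residue classes modulo $W^k$, and write
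$\Pi_k := \Pi_{\cP_k}$. Each cell of $\cP_k$ is a progression with difference $W^k$ and at most
$W^{4(s-k)}$ terms.

Since $B_{k+1} \mid B_k$, the partition $\cP_{k+1}$ refines $\cP_k$. By Pythagoras's theorem,
\[
 \sum_{k=0}^{s-1} \sum_{i=1}^s \|\Pi_{k+1} f_i - \Pi_k f_i\|^2
 = \sum_{i=1}^s \big( \|\Pi_s f_i\|^2 - \|\Pi_0 f_i\|^2 \big) \le s .
\]
Fix $k<s$ for which the inner sum on the left is at most $1$. Take $\cP := \cP_k$, and write
$f_i = f_i^{\str} + f_i^{\sml} + f_i^{\unf}$, where
\[
 f_i^{\str} := \Pi_k f_i, \qquad f_i^{\sml} := \Pi_{k+1} f_i - \Pi_k f_i, \qquad
 f_i^{\unf} := f_i - \Pi_{k+1} f_i .
\]
Let $\ell := W^{4(s-k-1)}$, which bounds the size of the cells of $\cP_{k+1}$. We shall choose $d$
from the set
\[
 D := \{ W^k t : t \in [W^2 \ell] \},
\]
whose largest element is $B_k/W^2 \le L^{12s^3}$.

\medskip
\emph{The small parts.} For every $d$, Cauchy--Schwarz and the choice of $k$ give
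\begin{equation}\label{eq:sml}
 \Big\| \sum_i T^{\lambda_i d} f_i^{\sml} \Big\| \le \sum_i \|f_i^{\sml}\| \le \sqrt{s}.
\end{equation}

\emph{The structured parts.} Let $d \in D$. Then $h := \lambda_i d$ is a multiple of $W^k$, and
$h \le B_k/W$. We have $f_i^{\str}(n+h) = f_i^{\str}(n)$ if $n$ and $n+h$ lie in the same
$k$-block, or if both lie outside $I$. Otherwise $\{n,\dots,n+h-1\}$ contains $X$ or the last
element of a $k$-block. Since $B_k \le X$, this happens for at most $h(X/B_k+2) \le 3X/W$ values
of $n$. As $|f_i^{\str}| \le 1$, it follows that
$\|T^h f_i^{\str} - f_i^{\str}\|^2 \le 12/W \le 1/s$. Hence
\begin{equation}\label{eq:str}
 \Big\| \sum_i T^{\lambda_i d} f_i^{\str} - \Pi_{\cP} \sum_i f_i \Big\| \le \sqrt{s}.
\end{equation}

\emph{The uniform parts.} The function $f_i^{\unf}$ is supported on $I$, sums to zero on each cell
of $\cP_{k+1}$, and satisfies $|f_i^{\unf}| \le 2$ and $\|f_i^{\unf}\| \le 1$. A finite progression
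with difference $W^{k+1}$ meets $I$ in some whole cells of $\cP_{k+1}$ and at most two partial
ones. The sum of $f_i^{\unf}$ over such a progression therefore has length at most $4\ell$.

Let $i \ne j$ and $m := \lambda_i - \lambda_j$, so that $m$ is a nonzero divisor of $W$. For any
$n \in \Z$, sorting $t$ by its residue modulo $W/|m|$ splits $\{n + mW^k t : t \in [W^2\ell]\}$
into at most $W$ progressions with difference $W^{k+1}$. Consequently
\[
 \big| \E_{d \in D}\, f_i^{\unf}(n+md) \big| \le \frac{W \cdot 4\ell}{W^2 \ell} = \frac4W,
\]
and so
\[
 \E_{d \in D} \big\langle T^{\lambda_i d} f_i^{\unf}, T^{\lambda_j d} f_j^{\unf} \big\rangle
 = \E_{n \in I}\, \big( \E_{d \in D}\, f_i^{\unf}(n+md) \big) \cdot f_j^{\unf}(n)
 \le \frac8W \le \frac1s .
\]
Expanding the square, we obtain
$\E_{d \in D} \|\sum_i T^{\lambda_i d} f_i^{\unf}\|^2 \le s + s(s-1)/s \le 2s$. Choose $d \in D$
with
\begin{equation}\label{eq:unf}
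 \Big\| \sum_i T^{\lambda_i d} f_i^{\unf} \Big\| \le \sqrt{2s}.
\end{equation}
For this $d$, adding \eqref{eq:sml}, \eqref{eq:str} and \eqref{eq:unf} gives \eqref{eq:shift}.
\end{proof}

\section{Proof of the main theorem}

\subsection{Parameters}
Put
\[
 K := (65 r^2)^2 = 4225\, r^4, \qquad X := 3^{K^{4K}} .
\]
Since $r \ge 2$ we have $K \le r^{17}$, so
$\log\log(2X^2) \le 5K\log K \le 10^6 r^4 \log r$. Thus $N \ge 2X^2$, and $\chi(an)$ is defined
for all $a \in [X]$ and $n \in I$.

Suppose that the conclusion of Theorem~\ref{thm:main} fails for $\chi$. Starting from $a_1 := 3$,
we construct positive integers $a_2,\dots,a_{K+1}$ such that, for each $s \in [K]$,
\begin{equation}\label{eq:chain}
 a_s^2 \mid a_{s+1}, \qquad a_{s+1} \le 3^{K^{4s}} \le X,
\end{equation}
and at least half of all $n \in I$ satisfy
\begin{equation}\label{eq:rare}
 \#\{ i \in [s] : \chi(a_i n) = \chi(a_{s+1} n) \} \le 32 r \sqrt{K} = 2080\, r^3 .
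\end{equation}

\subsection{Constructing the sequence}
Let $s \in [K]$, and suppose that $a_1,\dots,a_s$ have been chosen. Set $L := a_s^2 \ge 9$. For
$i \in [s]$ set $\lambda_i := (a_s/a_i)^2$, and let $f_i(n) := e_{\chi(a_i n)}$ for $n \in I$ and
$f_i(n) := 0$ otherwise. The $\lambda_i$ are distinct elements of $[L]$. Since
$a_s \le 3^{K^{4(s-1)}}$, we have
\begin{equation}\label{eq:size}
 a_s^2 L^{12 s^3} = a_s^{2+24s^3} \le a_s^{K^4} \le 3^{K^{4s}} \le X .
\end{equation}
So Lemma~\ref{lem:shift} applies and provides $d$ and $\cP$. Define $a_{s+1} := a_s^2 d$. Then
\eqref{eq:chain} follows from \eqref{eq:size}.

To verify \eqref{eq:rare}, write
\[
 F := \sum_{i=1}^s f_i, \qquad \overline{F} := \Pi_{\cP} F, \qquad
 G := \sum_{i=1}^s T^{\lambda_i d} f_i,
\]
and denote the coordinates of these functions by $F_c$, $\overline{F}_c$, $G_c$ for $c \in [r]$.
For $n \in I$ let $c(n) := \chi(a_{s+1} n)$. The left side of \eqref{eq:rare} is then
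$F_{c(n)}(n)$.

We claim that $G_{c(n)}(n) = 0$ for all $n \in I$. If not, there is some $i \in [s]$ with
$n + \lambda_i d \in I$ and $\chi(a_i(n+\lambda_i d)) = \chi(a_{s+1}n)$. Put $x := a_i n$ and
$y := a_{s+1}/a_i = a_i \lambda_i d$. Then
\[
 x + y = a_i(n+\lambda_i d), \qquad xy = a_{s+1} n, \qquad x > X \ge y \ge a_s \ge 3,
\]
contrary to our assumption on $\chi$.

By the claim and \eqref{eq:shift},
\[
 \E_{n \in I}\, \overline{F}_{c(n)}(n)^2 \le \|G - \overline{F}\|^2 \le 16 K .
\]
Hence $\overline{F}_{c(n)}(n) \le 8\sqrt{K}$ for all but at most a quarter of $n \in I$.

Next, each $F_c$ is non-negative. Markov's inequality, applied in each cell of $\cP$, shows that
$F_c(n) > 4r \overline{F}_c(n)$ for at most $X/4r$ values of $n \in I$. Taking a union over the $r$
colours, we see that $F_{c(n)}(n) \le 4r \overline{F}_{c(n)}(n)$ for all but at most a quarter of
$n \in I$.

At least half of all $n \in I$ therefore have $F_{c(n)}(n) \le 4r \cdot 8\sqrt{K}$. This is
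\eqref{eq:rare}, and the construction is complete.

\subsection{The contradiction}
By averaging, there is a single $n \in I$ for which \eqref{eq:rare} holds for at least $K/2$
values of $s \in [K]$. Consider the sequence of colours
\[
 \chi(a_1 n),\ \chi(a_2 n),\ \dots,\ \chi(a_{K+1} n).
\]
Inequality \eqref{eq:rare} says that term number $s+1$ is one of the first $2080\, r^3 + 1$
occurrences of its colour. The number of such terms is at most
\[
 r(2080\, r^3+1) \le 2081\, r^4 < K/2 .
\]
This contradiction proves Theorem~\ref{thm:main}. \qed

\section{Further remarks}

Two obstacles to improving on a double exponential bound are identified in
\cite[Section~8]{GS25}. One is the need for sets of primes with a large sum of reciprocals, and it
does not arise here. The other is the need for a highly divisible sequence, and it persists. The
condition $a_s^2 \mid a_{s+1}$ forces $a_{s+1} \ge 3^{2^s}$, and the sequence must have more than
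$r$ terms before any colour is obliged to repeat.

The argument does not control the colour of $x$. To do so one would want to replace the
coordinates of $T^{\lambda_i d} f_i$ by their products with those of $f_i$. The cross terms in the
proof of Lemma~\ref{lem:shift} would then involve the three points $n$, $n + \lambda_i d$ and
$n + \lambda_j d$, and cancellation along progressions is not enough to bound them. We make no
claim about bounds for $\{x,x+y,xy\}$.

\begin{thebibliography}{9}

\bibitem{Alw24}
Ryan Alweiss, \emph{Monochromatic sums and products of polynomials}, Discrete Anal. (2024),
Paper No.~5, 7 pp.

\bibitem{BM17}
Vitaly Bergelson and Joel Moreira, \emph{Ergodic theorem involving additive and multiplicative
groups of a field and $\{x+y,xy\}$ patterns}, Ergodic Theory Dynam. Systems \textbf{37} (2017),
673--692.

\bibitem{GS25}
Ben Green and Mehtaab Sawhney, \emph{Bounds for monochromatic solutions to $\{x+y,xy\}$},
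arXiv:2511.09365.

\bibitem{Mor17}
Joel Moreira, \emph{Monochromatic sums and products in $\mathbf{N}$}, Ann. of Math. (2)
\textbf{185} (2017), 1069--1090.

\bibitem{Ope26}
OpenAI, \emph{Monochromatic finite sums and products in the positive integers}, preprint,
September 2026, \url{https://github.com/openai/math}.

\bibitem{Ric25}
Florian K. Richter, \emph{Sums and products in sets of positive density}, arXiv:2507.00515.

\bibitem{RT26}
Florian K. Richter and Konstantinos Tsinas, \emph{Density regularity of $\{x,x+y,xy\}$ in the
integers}, arXiv:2609.30410.

\bibitem{Tao07}
Terence Tao, \emph{Structure and randomness in combinatorics}, 48th Annual IEEE Symposium on
Foundations of Computer Science (FOCS'07), IEEE, 2007, pp.~3--15.

\bibitem{ZZ26}
Hui Zhang and Yuxiao Zhuge, \emph{Infinite sets with monochromatic sums and products},
arXiv:2612.32334.

\end{thebibliography}

\end{document}
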